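\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Green's function comparison on three-manifolds]{Comparison theorems for three-manifolds without decay of the Green's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp monotonicity formula is proved for the minimal positive Green's function of a complete three-manifold with nonnegative scalar curvature. It is stronger than the formula of Munteanu and Wang, and it does not require the Green's function to vanish at infinity. It gives sharp energy, area and volume comparisons with no hypothesis on the Ricci curvature, and it determines the optimal decay of a scalar curvature lower bound that forces parabolicity. A second result bounds the bottom spectrum of a three-manifold of arbitrary topology by its scalar curvature lower bound and its topological growth rate.
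\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the Ricci curvature allows one to compare the Green's function pointwise with that of a space form. Scalar curvature gives no such control, but Munteanu and Wang \cite{MW1} found that an integrated comparison survives in dimension three. Their theorem assumes that the Green's function vanishes at infinity. The main aim of this paper is to remove that assumption and to sharpen the conclusion.

Throughout, $(M,g)$ is a connected, complete, noncompact three-manifold without boundary, $S$ is its scalar curvature, and $r$ is the distance to a fixed point $p$. If $M$ is nonparabolic, $G$ denotes the minimal positive solution of $\Delta G=-\delta_p$, with $G(p)=\infty$. We write
\[
l(t)=\{G=t\},\qquad w(t)=\int_{l(t)}|\nabla G|^2 .
\]
Theorem 1.1 of \cite{MW1} asserts that
\begin{equation}\label{MW}
\frac{d}{dt}\left(\frac{w(t)}{t}-4\pi t\right)\le 0
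\end{equation}
when $S\ge0$, $M$ has one end, $b_1(M)=0$, and $\lim_{x\to\infty}G(x)=0$.

Topology will enter through a single number. A \emph{filled domain} is a compact connected smooth domain $D\subset M$ whose complement has no bounded component. Set
\[
N(M)=\sup\{\chi(D): D\text{ is a filled domain}\}\ge1 .
\]
If $M$ has $k$ ends, then $N(M)\le k+b_1(M)$. In particular, $N(M)=1$ under the hypotheses of \cite{MW1}. Also $N(M)=1$ if $M$ is orientable and $H_2(M,\mathbb Z)$ has no spherical classes; see Lemma \ref{top}. For a positive harmonic function $u$ put
\[
\mathcal B_u=\nabla^2u-\frac{3\,du\otimes du-|\nabla u|^2g}{u},\qquad
Q_u=\frac{|\mathcal B_u|^2}{|\nabla u|}+S\,|\nabla u| ,
\]
with $Q_u=0$ at critical points. The tensor $\mathcal B_u$ is a multiple of the trace-free Hessian of $u^{-2}$, familiar from Colding's work \cite{Co}.

\begin{theorem}\label{A}
Let $(M,g)$ be a complete nonparabolic three-manifold with $S\ge0$ and $N=N(M)<\infty$. Then $w$ is finite, positive and locally absolutely continuous on $(0,\infty)$. Wherever it is differentiable,
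\begin{equation}\label{mono}
\frac{d}{dt}\left(\sqrt{w(t)}-\sqrt{4\pi N}\,t\right)\le0 ,
\end{equation}
and for every $t>0$,
\begin{equation}\label{glob}
\frac{w(t)}{t}+\frac14\int_M\min\left\{1,\frac{t^2}{G^2}\right\}Q_G\le 4\pi Nt .
\end{equation}
When $N=1$, equality holds in \eqref{mono} at $t$ if and only if $\{G>t\}$ is a Euclidean ball centered at $p$, and $w(t)=4\pi t^2$ for some $t$ if and only if $M$ is isometric to $\mathbb R^3$.
\end{theorem}

We add three comments. First, for $N=1$ the inequality \eqref{mono} reads $w'\le4\sqrt{\pi w}$, while \eqref{MW} reads $w'\le w/t+4\pi t$. The former bound is strictly smaller unless $w(t)=4\pi t^2$. Second, the constants are optimal for every $N$. The scalar-flat metric $(1+\sum_i|x-q_i|^{-1})^4dx^2$ on $\mathbb R^3\setminus\{q_1,\dots,q_{N-1}\}$ has $N$ asymptotically flat ends, and each contributes $(4\pi+o(1))t^2$ to $w(t)$ as $t\to0$. Third, the hypotheses do not force $G$ to vanish at infinity. The metric $(1+|x|^{-1})^2dx^2$ on $\mathbb R^3\setminus\{0\}$ has $S>0$, and $G$ is bounded away from zero on its cylindrical end.

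\begin{corollary}\label{B}
Let $(M,g)$ be a complete nonparabolic three-manifold with $S\ge0$ and $N(M)=1$, for instance with one end and $b_1(M)=0$. Then \eqref{MW} holds wherever $w$ is differentiable, and for all $t>0$,
\[
\int_{l(t)}|\nabla G|^2\le4\pi t^2,\qquad
\mathrm{Area}(l(t))\ge\frac1{4\pi t^2},\qquad
\mathrm{Vol}\{G>t\}\ge\frac1{48\pi^2t^3}.
\]
Equality in any of these four inequalities at a single level implies that $M$ is isometric to $\mathbb R^3$.
\end{corollary}

The energy and area bounds were obtained in \cite{MW1} for proper $G$ and asymptotically nonnegative Ricci curvature. Colding and Minicozzi \cite{CM} proved the energy bound, its rigidity, and a related integral bound for $S$ with no Ricci hypothesis, but under decay assumptions on the Green's function; see the discussion in \cite{O}. Related formulas appear in \cite{AMO,Mi} for asymptotically flat manifolds, in \cite{CCLT} for $p$-Green functions, and in \cite{YZ,CF} with topological applications. To our knowledge, neither \eqref{MW} nor the bounds in Corollary \ref{B} were known without a decay assumption, even for metrics on $\mathbb R^3$.

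Munteanu and Wang \cite{MW3} recently showed that $M$ is parabolic if $S\ge1$, $M$ has finitely many ends, and $b_1(M)<\infty$. They noted that $S\ge c/(1+r)$ suffices and left the optimal condition open. Inequality \eqref{glob} supplies it.

\begin{corollary}\label{C}
Let $\kappa:[0,\infty)\to[0,\infty)$ be continuous.
\begin{enumerate}
\item If $\int_0^\infty\kappa=\infty$, then every complete three-manifold with $N(M)<\infty$, $S\ge0$, and $S\ge\kappa(r)$ outside a compact set is parabolic.
\item If $\kappa$ is nonincreasing and $\int_0^\infty\kappa<\infty$, then $\mathbb R^3$ has a complete nonparabolic metric with $S\ge0$ everywhere and $S\ge\kappa(r)$ outside a compact set.
\end{enumerate}
\end{corollary}

We turn to the bottom spectrum $\lambda_1(M)$. The second theorem of \cite{MW1} is the Cheng-type estimate $\lambda_1(M)\le K$ for $S\ge-6K$. Its auxiliary volume and Ricci hypotheses were removed in \cite{MW2,MW3}, so that it now holds whenever $M$ has finitely many ends and $b_1(M)<\infty$. For spinorial versions see \cite{D,WZ,Liu}. The estimate fails for general topology \cite[Example 1.2]{MW2}. To measure the failure, let
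\[
N(R)=\sup\{\chi(D):D\text{ is filled},\ \partial D\subset B_p(R)\},\qquad
\tau(M)=\liminf_{R\to\infty}\frac{\ln N(R)}{R}.
\]

\begin{theorem}\label{D}
Every complete noncompact three-manifold with $S\ge-6K$, $K\ge0$, satisfies
\[
\lambda_1(M)\le\max\left\{K,\tfrac14\tau(M)^2\right\}.
\]
\end{theorem}

Thus $\lambda_1(M)\le K$ persists for infinite topology as long as $\tau(M)\le2\sqrt K$. The proof is a short adaptation of the $\mu$-bubble argument of \cite{MW3}. We do not decide whether the term $\tau^2/4$ is optimal.

Theorem \ref{A} rests, as in \cite{MW1,St}, on the Bochner formula, the Schoen--Yau rearrangement \cite{SY}, and the Gauss--Bonnet theorem. Since $l(t)$ may be noncompact, we approximate $G$ by harmonic functions on bounded sets. Energy can be lost at infinity in the limit. When two levels $\delta<t$ are compared, this is harmless at $t$ but must be excluded at $\delta$. We therefore truncate the set $\{G>\delta\}$ itself. The maximum principle controls the boundary energy on $l(\delta)$. On the cut, Hadamard's variational formula bounds that energy by the derivative of a capacity, which completeness forces to be small along a sequence of cuts.

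The closest precedent we know is the work of You and Zhang \cite{YoZ}. They use Dirichlet Green's functions and Robin constants of a filled exhaustion to determine which contractible three-manifolds and open handlebodies carry complete metrics with $S\ge0$. We claim no novelty for the use of such exhaustions. The new step is their adaptation to the superlevel sets of $G$, which transfers the monotonicity to $G$ itself. The square root in \eqref{mono} comes from optimizing over a constant added to $G$; a similar optimization appears in \cite{Mi}.

Section \ref{s2} contains preliminary lemmas. Theorem \ref{A} and its corollaries are proved in Section \ref{s3}, and Theorem \ref{D} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

We fix a smooth function $\rho$ with $|\rho-r|\le1$ and $|\nabla\rho|\le2$; see \cite{GW}. It is proper because $M$ is complete. Recall that $\chi(\partial D)=2\chi(D)$ for every compact three-manifold $D$. The first lemma is a form of the component counts in \cite{MW1,MW2}.

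\begin{lemma}\label{top}
If $M$ has $k$ ends, then $N(M)\le k+b_1(M)$. If $M$ is orientable and every embedded two-sphere bounds a compact domain, then $N(M)=1$.
\end{lemma}

\begin{proof}
Let $D$ be filled. Suppose that $\partial D$ has $m$ components and $M\setminus D$ has $j\le k$ components. The graph dual to $\partial D$ has $j+1$ vertices and $m$ edges, and $\pi_1(M)$ surjects onto its fundamental group. Hence $m-j\le b_1(M)$, and $\chi(D)\le m\le k+b_1(M)$.

In the second case, suppose $\chi(D)>0$. Then some component $\Sigma$ of $\partial D$ is a sphere, which bounds a compact domain $D'$. The component of $M\setminus D$ adjacent to $\Sigma$ is unbounded, so it lies outside $D'$, and thus $D\subset D'$. Any other component of $\partial D$ would be adjacent to a component of $M\setminus D$ contained in $D'$, which is impossible. So $\partial D=\Sigma$ and $\chi(D)=1$.
\end{proof}

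For a harmonic function $u$, integrals over $\{u=t\}$ are taken over the part where $\nabla u\neq0$. There we write $\nu=\nabla u/|\nabla u|$ and $u_{\nu\nu}=\nabla^2u(\nu,\nu)$. The field $|\nabla u|\nabla u$ is $C^1$. Its divergence is $|\nabla u|u_{\nu\nu}$, read as $0$ at critical points.

\begin{lemma}\label{div}
Let $u$ be harmonic on an open set, $t\in\mathbb R$, and $m\in\{0,1\}$. If $\eta\ge0$ is Lipschitz and $\operatorname{supp}\eta\cap\{u\ge t\}$ is compact, then
\[
\int_{\{u=t\}}\eta\,|\nabla u|^{m+1}=-\int_{\{u>t\}}\operatorname{div}\left(\eta\,|\nabla u|^m\nabla u\right).
\]
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. Apply the divergence theorem to $\beta(|\nabla u|/\varepsilon)\,\eta|\nabla u|^m\nabla u$, which vanishes near the critical set. The term containing $\beta'$ is uniformly bounded and supported in $\{\varepsilon\le|\nabla u|\le2\varepsilon\}$, so its integral tends to zero with $\varepsilon$. Use monotone convergence on the left and dominated convergence on the right.
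\end{proof}

The next lemma is the computation of \cite{MW1}, with the boundary and error terms retained.

\begin{lemma}\label{ode}
Let $P$ be a compact smooth domain in a bounded open set $\Omega$, and let $0<a<b$. Let $u$ be harmonic in $\Omega\setminus P$ with $a<u<b$, and with continuous boundary values $a$ on $\partial\Omega$ and $b$ on $\partial P$. Assume $S\ge0$, and $\chi(\{u=t\})\le2N$ for all regular values $t$. Put
\[
w_u(t)=\int_{\{u=t\}}|\nabla u|^2,\qquad
\theta=\int_{\partial P}\left(\frac{u_{\nu\nu}}{b^2}-\frac{|\nabla u|^2}{b^3}\right)-\frac{4\pi N}{b}.
\]
Then for every $t\in(a,b)$,
\begin{multline*}
\frac{w_u(t)}t+\frac14\int_{\Omega\setminus P}\frac{\min\{u,t\}^2-a^2}{u^2}\,Q_u\\
\le\frac1a\limsup_{s\downarrow a}w_u(s)+4\pi N(t-a)+\frac{t^2-a^2}2\,\theta .
\end{multline*}
\end{lemma}

\begin{proof}
By Lemma \ref{div} and the co-area formula, $w_u$ is locally absolutely continuous, and $w_u'(t)=\int_{\{u=t\}}u_{\nu\nu}$ almost everywhere. By boundary regularity and Hopf's lemma, $w_u$ is smooth near $b$, up to the endpoint.

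Where $\nabla u\ne0$, the Bochner formula and the Gauss equation \cite[Lemma 2.1]{MW1} give
\[
\frac{2\Delta|\nabla u|}{|\nabla u|}=\frac{|\nabla^2u|^2}{|\nabla u|^2}+S-S_l ,
\]
where $S_l$ is the scalar curvature of the level set. Since $\Delta u=0$,
\[
|\mathcal B_u|^2=|\nabla^2u|^2-\frac6u|\nabla u|^2u_{\nu\nu}+\frac6{u^2}|\nabla u|^4 .
\]
Set $e(t)=\frac12\int_{\{u=t\}}Q_u/|\nabla u|\ge0$. For regular $t$, the Gauss--Bonnet theorem yields
\begin{equation}\label{GB}
\int_{\{u=t\}}\frac{\Delta|\nabla u|}{|\nabla u|}\ge e(t)+\frac3tw_u'(t)-\frac3{t^2}w_u(t)-4\pi N .
\end{equation}

Critical points are handled by the regularization in \cite{St}. Let $0\le\phi\in C_c^\infty(a,b)$ and $v_\varepsilon=(|\nabla u|^2+\varepsilon)^{1/2}$. The Bochner formula gives $\Delta v_\varepsilon\ge\mathrm{Ric}(\nabla u,\nabla u)/v_\varepsilon$. The right side is uniformly bounded on the support of $\phi(u)$ and vanishes at critical points. By Fatou's lemma,
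\[
\int_a^b\phi''w_u=\int|\nabla u|\,\Delta(\phi(u))=\lim_{\varepsilon\to0}\int\phi(u)\Delta v_\varepsilon\ge\int_{\{\nabla u\ne0\}}\phi(u)\,\Delta|\nabla u| .
\]
The last integrand is bounded below, so the co-area formula applies to it. By Sard's theorem, $w_u''$ dominates the right side of \eqref{GB} as a distribution. Equivalently,
\[
F(t)=\frac{w_u'(t)}{t^2}-\frac{w_u(t)}{t^3}-\frac{4\pi N}t
\]
satisfies $F'\ge e/t^2$. As $F(b)=\theta$, for almost every $s$ we get
\[
\left(\frac{w_u}{s}\right)'=4\pi N+sF(s)\le4\pi N+s\theta-s\int_s^b\frac{e(\sigma)}{\sigma^2}\,d\sigma .
\]
Integrate over $(a',t)$ and let $a'\downarrow a$. The last term contributes
\[
-\int_a^b\frac{\min\{\sigma,t\}^2-a^2}{2\sigma^2}\,e(\sigma)\,d\sigma ,
\]
and the co-area formula completes the proof.
\end{proof}

Finally, we record some standard properties of $G$. It is the increasing limit of the Dirichlet Green's functions $G^i$ of a smooth exhaustion $D_i$, extended by zero \cite{Li}. By the maximum principle, it is bounded outside every neighborhood of $p$. Near $p$,
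\begin{equation}\label{pole}
G\sim\frac1{4\pi r},\qquad|\nabla G|\sim\frac1{4\pi r^2},\qquad|\nabla^2G|=O(r^{-3}).
\end{equation}

\begin{lemma}\label{green}
Let $M$ be nonparabolic.
\begin{enumerate}
\item The set $\{G>\delta\}$ is connected for $\delta\ge0$. If $\delta>0$ is a regular value, then $\{G\le\delta\}$ has no bounded component.
\item For every $t>0$, $\int_{l(t)}|\nabla G|=1$.
\item For large $T$, the set $\{G\ge T\}$ is a filled domain, $w(T)=O(T^2)$, and $\int_{l(T)}|G_{\nu\nu}|=O(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{G^i>\delta\}$ are connected by the maximum principle, and they increase to $\{G>\delta\}$. On a bounded component of $\{G\le\delta\}$, the function $G$ would have an interior minimum. This proves (1).

Green's identity gives $\int|\nabla(G^k-G^i)|^2=(G^k-G^i)(p)$ for $k>i$. Hence $\int|\nabla(G-G^i)|^2\to0$, and $|\nabla G|$ is square integrable away from $p$. Let $\eta_i=\min\{G^i/t,1\}$. Lemma \ref{div}, with the contribution of the pole added, gives
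\[
\int_{l(t)}\eta_i|\nabla G|=1-\frac1t\int_{\{G^i<t<G\}}\langle\nabla G^i,\nabla G\rangle .
\]
The sets $\{G^i<t<G\}$ stay away from $p$ and decrease to the empty set, while $\eta_i\uparrow1$ on $l(t)$. This proves (2). Part (3) follows from (1), (2) and \eqref{pole}.
\end{proof}

\section{Nonnegative scalar curvature}\label{s3}

We begin with the approximation, which uses no curvature assumption. Set $w(0)=0$.

\begin{lemma}\label{approx}
Let $M$ be complete and nonparabolic, and let $\delta$ be zero or a positive regular value of $G$. Let $T>\delta$ be large, $W=\{G>\delta\}$, and $P=\{G\ge T\}$. There are bounded open sets $\Omega_j\supset P$ increasing to $W$, and harmonic functions $G_j:\Omega_j\setminus P\to(\delta,T)$ with boundary values $\delta$ on $\partial\Omega_j$ and $T$ on $\partial P$, such that:
\begin{enumerate}
\item $G_j$ increases to $G$, with smooth convergence on compact subsets of $W\setminus\operatorname{int}P$;
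\item every regular level set of $G_j$ is the boundary of a filled domain;
\item $\displaystyle\limsup_{t\downarrow\delta}\int_{\{G_j=t\}}|\nabla G_j|^2\le w(\delta)+\frac1j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider those $s>\max_P\rho$ that are regular values of both $\rho$ and $\rho|_{\partial W}$. They form an open set of full measure. Let $Y_s$ be the union of the unbounded components of $\{\rho\ge s\}$, and let $\Omega_s$ be the component of $W\setminus Y_s$ containing $P$. The sets $\Omega_s$ are bounded, and they increase to $W$ because $W$ is connected. The boundary of $\Omega_s$ consists of two smooth faces,
\[
\Gamma_s=\partial\Omega_s\cap W\subset\partial Y_s
\qquad\text{and}\qquad
\partial\Omega_s\setminus Y_s\subset l(\delta),
\]
and a compact curve $Z$ along which they meet transversally. Any of these pieces may be empty.

Let $u_s$ be harmonic in $\Omega_s\setminus P$, equal to $T$ on $P$, and equal to $\delta$ outside $\Omega_s$. It is smooth up to the faces. Since $\Omega_s$ is connected and $P$ is filled, each component of $\Omega_s\setminus P$ reaches both $\partial P$ and $\partial\Omega_s$. So $\delta<u_s<T$ there. The set $\Omega_s$ satisfies a uniform exterior ball condition, whence $u_s-\delta\le C\operatorname{dist}(\cdot,\partial\Omega_s)$. The interior gradient estimate then gives $|\nabla u_s|\le\Lambda$, with $\Lambda$ depending on $s$.

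\smallskip
\emph{Convergence.} By the maximum principle, $u_s$ increases with $s$, and $u_s\le G$ on $\Omega_s$. Fix $i$ and take $s$ so large that $Y_s$ misses $\overline{D_i}$. The boundary of $(D_i\cap\Omega_s)\setminus P$ then lies in $\partial P\cup\partial D_i\cup l(\delta)$, and $G^i\le u_s$ on it. So $G^i\le u_s$ inside as well. Thus $u_s\uparrow G$ on $W\setminus P$, and elliptic estimates give (1) along any sequence $s_j\uparrow\infty$.

\smallskip
\emph{Level sets.} For a regular value $t\in(\delta,T)$, the domain $D=\{u_s\ge t\}$ is compact, and it is connected by the maximum principle. Suppose that $U$ is a bounded component of $M\setminus D$. By Lemma \ref{green}(1), every point of $(M\setminus W)\cup Y_s$ lies in an unbounded connected subset of that set. Hence $U\subset W\setminus Y_s$. Since $U$ is adjacent to $D$, it lies in $\Omega_s\setminus P$. So $u_s$ is harmonic and less than $t$ in $U$, and equals $t$ on $\partial U$. This is impossible, and (2) follows.

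\smallskip
\emph{Energy on the cut.} Let $\mathcal E(s)=\int|\nabla u_s|^2$. This is the least energy of a function in $\delta+H^1_0(\Omega_s)$ that equals $T$ on $P$. So $\mathcal E$ is nonnegative and nonincreasing, and $|\mathcal E'|$ is integrable near infinity. We claim that wherever $\mathcal E$ is differentiable,
\begin{equation}\label{had}
\int_{\Gamma_s}|\nabla u_s|^2\le-2\,\mathcal E'(s).
\end{equation}

Let $X$ be a smooth vector field with compact support in $W\setminus P$ and $|X|\le1$. Its flow $\Phi_h$ preserves $W$ and fixes $P$. If $h>0$ and $\Phi_h(x)\in Y_{s+2h}$, then the flow line from $x$ to $\Phi_h(x)$ lies in $\{\rho\ge s\}$, so $x\in Y_s$. It follows that $\Phi_h(\Omega_s)\subset\Omega_{s+2h}$, and therefore
\[
\mathcal E(s+2h)\le\int|\nabla(u_s\circ\Phi_h^{-1})|^2 .
\]
Equality holds at $h=0$. Differentiating there, with $u=u_s$ and $n$ the outer unit normal of $\Gamma_s$, we obtain
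\begin{align*}
2\,\mathcal E'(s)&\le\int_{\Omega_s\setminus P}\left(|\nabla u|^2\operatorname{div}X-2\langle\nabla_{\nabla u}X,\nabla u\rangle\right)\\
&=\int_{\Omega_s\setminus P}\operatorname{div}\left(|\nabla u|^2X-2\langle X,\nabla u\rangle\nabla u\right)
=-\int_{\Gamma_s}|\nabla u|^2\langle X,n\rangle .
\end{align*}
Letting $\langle X,n\rangle$ increase to $1$ on $\Gamma_s$ proves \eqref{had}. We may thus choose $s_j\uparrow\infty$ with $\int_{\Gamma_{s_j}}|\nabla u_{s_j}|^2\le1/j$. Set $\Omega_j=\Omega_{s_j}$ and $G_j=u_{s_j}$.

\smallskip
\emph{Proof of (3).} Since $\delta\le G_j\le G$, we have $|\nabla G_j|\le|\nabla G|$ on the face contained in $l(\delta)$. Therefore
\begin{equation}\label{faces}
\int_{\partial\Omega_j\setminus Z}|\nabla G_j|^2\le w(\delta)+\frac1j .
\end{equation}
It remains to check that the edge carries no energy. Let $0\le\zeta\le1$ be a cut-off function equal to $1$ near $Z$, supported within distance $\varepsilon$ of $Z$, with $|\nabla\zeta|\le C/\varepsilon$. Then $\int|\nabla\zeta|\le C\varepsilon$, and Lemma \ref{div} gives, for all $t\in(\delta,T)$,
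\[
\int_{\{G_j=t\}}\zeta|\nabla G_j|^2\le\Lambda\int_{\{G_j=t\}}\zeta|\nabla G_j|\le\Lambda^2\int|\nabla\zeta|\le C\Lambda^2\varepsilon .
\]
Away from $Z$, the function $G_j$ is smooth up to the boundary, with nonzero gradient there by Hopf's lemma. So $\int_{\{G_j=t\}}(1-\zeta)|\nabla G_j|^2$ converges to $\int_{\partial\Omega_j}(1-\zeta)|\nabla G_j|^2$ as $t\downarrow\delta$. Use \eqref{faces} and let $\varepsilon\to0$.
\end{proof}

The equality cases will be deduced from the following standard argument.

\begin{lemma}\label{rig}
Let $\delta\ge0$ and $c\ge-\delta$. If $\mathcal B_{G+c}=0$ at all noncritical points of $\{\delta<G<\infty\}$, then $\{G>\delta\}$ is a Euclidean ball centered at $p$, of radius $R=(4\pi(\delta+c))^{-1}\le\infty$.
\end{lemma}

\begin{proof}
Put $v=G+c$ and $\psi=v^{-4}|\nabla v|^2$. Direct computation gives
\[
d\psi=2v^{-4}\mathcal B_v(\nabla v,\cdot),\qquad\nabla^2(v^{-2})=2\psi g-2v^{-3}\mathcal B_v .
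\]
So $\psi$ is constant on the connected set $\{\delta<G<\infty\}$, and $\psi=16\pi^2$ by \eqref{pole}. In particular there are no critical points, and $f=(4\pi v)^{-2}$ satisfies $\nabla^2f=2g$.

Along a unit speed geodesic $\gamma$ from $p$, we get $f(\gamma(s))=s^2$ as long as $\gamma$ remains in $\{G>\delta\}$, that is, for $s<R$. By connectedness, $\{G>\delta\}=B_p(R)$, and $f=r^2$ there. Integrating $\nabla^2r^2=2g$ in polar coordinates gives $g=dr^2+r^2g_{\mathbb S^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first show that if $\delta$ is zero or a positive regular value, $t>\delta$, and $c>-\delta$, then
\begin{multline}\label{main}
\frac{w(t)}{t+c}+\frac14\int_{\{G>\delta\}}\frac{(\min\{G,t\}+c)^2-(\delta+c)^2}{(G+c)^2}\,Q_{G+c}\\
\le\frac{w(\delta)}{\delta+c}+4\pi N(t-\delta).
\end{multline}

Take $T>t$ large and $G_j$ as in Lemma \ref{approx}. By part (2) of that lemma, the regular level sets of $G_j$ have Euler characteristic at most $2N$. So Lemma \ref{ode} applies to $u=G_j+c$ at the level $t+c$, with $a=\delta+c$ and $b=T+c$. We pass to the limit in each term.

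Let $0\le\eta\le1$ be smooth with compact support in $\{\delta<G<T\}$. Since $G_j\uparrow G$, the indicator function of $\{G_j>t\}$ converges pointwise to that of $\{G>t\}$. By Lemma \ref{div} and dominated convergence,
\[
\int_{\{G_j=t\}}\eta|\nabla G_j|^2\to\int_{l(t)}\eta|\nabla G|^2 .
\]
Hence $w(t)\le\liminf_j\int_{\{G_j=t\}}|\nabla G_j|^2$. Fatou's lemma applies to the volume integral, whose integrand is nonnegative. The term at the lower level is bounded by Lemma \ref{approx}(3). The constants $\theta$ converge to
\[
\theta_T=\frac1{(T+c)^2}\int_{l(T)}G_{\nu\nu}-\frac{w(T)}{(T+c)^3}-\frac{4\pi N}{T+c},
\]
and $\theta_T=O(1/T)$ by Lemma \ref{green}(3). Letting $j\to\infty$ and then $T\to\infty$ proves \eqref{main}.

Now take $\delta=0$ and let $c\downarrow0$. Fatou's lemma gives \eqref{glob}. In particular $w(t)\le4\pi Nt^2$, while $w(t)>0$ by Lemma \ref{green}(2).

Next we prove absolute continuity. Let $0<t_1<t_2$ and $L=\{t_1<G\le t_2\}$. The co-area formula, Lemma \ref{green}(2) and \eqref{glob} show that $|\nabla G|^2$, $|\nabla G|^3$ and $Q_G$ are integrable on $L$. Since $G_{\nu\nu}=\mathcal B_G(\nu,\nu)+2|\nabla G|^2/G$, we have
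\[
|\nabla G|\,|G_{\nu\nu}|\le\frac12Q_G+\left(\frac12+\frac2G\right)|\nabla G|^3,
\]
so this function is integrable on $L$ too. For $\eta\geq 0$ in $C_c^\infty(M\setminus\{p\})$, Lemma \ref{div} gives
\[
\int_{l(t_2)}\eta|\nabla G|^2-\int_{l(t_1)}\eta|\nabla G|^2=\int_L|\nabla G|\left(\eta\,G_{\nu\nu}+\langle\nabla\eta,\nabla G\rangle\right).
\]
By completeness we may let $\eta$ increase to $1$ on $\{G\le t_2\}$ with $\sup_L|\nabla\eta|\to0$. Thus
\[
w(t_2)-w(t_1)=\int_{t_1}^{t_2}\int_{l(t)}G_{\nu\nu}\,dt ,
\]
and $w$ is locally absolutely continuous. By continuity of $w$ and Fatou's lemma, \eqref{main} now holds for every $\delta>0$.

Suppose that $w$ is differentiable at $\delta$, and put $a=\delta+c$, which may be any positive number. Subtract $w(\delta)/a$ from \eqref{main}, divide by $t-\delta$, and let $t\downarrow\delta$. Fatou's lemma yields
\[
w'(\delta)+\frac{a^2}2\int_{\{G>\delta\}}\frac{Q_{G+c}}{(G+c)^2}\le\frac{w(\delta)}a+4\pi Na .
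\]
For $a=\sqrt{w(\delta)/(4\pi N)}$ the right side equals $2\sqrt{4\pi Nw(\delta)}$. This proves \eqref{mono}.

Finally, let $N=1$. If equality holds in \eqref{mono} at $\delta$, then the last integral vanishes, and Lemma \ref{rig} shows that $\{G>\delta\}$ is a Euclidean ball centered at $p$. Conversely, on such a ball $G+c=1/(4\pi r)$ for some $c$. Then $\sqrt{w(t)}=\sqrt{4\pi}\,(t+c)$ for $t\ge\delta$, which gives equality. If $w(t)=4\pi t^2$ for some $t$, then $Q_G\equiv0$ by \eqref{glob}, and Lemma \ref{rig} with $\delta=c=0$ gives $M=\mathbb R^3$. On $\mathbb R^3$ one has $w(t)=4\pi t^2$ for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The energy bound is contained in \eqref{glob}. By \eqref{mono},
\[
w'\le4\sqrt{\pi w}\le\frac wt+4\pi t,
\]
which is \eqref{MW}. The second step is an equality only if $w(t)=4\pi t^2$. Lemma \ref{green}(2) and H\"older's inequality give
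\[
\mathrm{Area}(l(t))\ge\frac1{w(t)},\qquad\int_{l(t)}\frac1{|\nabla G|}\ge\frac1{w(t)^2}.
\]
The area bound follows, and the co-area formula gives
\[
\mathrm{Vol}\{G>t\}\ge\int_t^\infty\frac{ds}{w(s)^2}\ge\frac1{48\pi^2t^3}.
\]
In each case equality forces $w(s)=4\pi s^2$ for some $s$, so $M=\mathbb R^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) Suppose that $M$ is nonparabolic. Choose $R_0>0$ with $S\ge\kappa(r)$ outside $B_p(R_0)$, and let $t$ be an upper bound for $G$ on that set. The function
\[
\eta(x)=\int_{R_0}^R\kappa(s)\,\mathbf 1_{\{s>r(x)\}}\,ds
\]
is Lipschitz, compactly supported, and constant near $p$. By \eqref{glob},
\[
\int_{R_0}^R\kappa=\eta(p)=\int_M\langle\nabla\eta,\nabla G\rangle\le\int_{M\setminus B_p(R_0)}S|\nabla G|\le16\pi N(M)\,t .
\]
Letting $R\to\infty$ gives a contradiction.

(2) Define $q>0$ on $(0,\infty)$ by
\[
q(r)^{-2}=r^{-2}+\int_0^1\sigma\kappa(r\sigma)\,d\sigma=r^{-2}\left(1+\int_0^rs\kappa(s)\,ds\right).
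\]
Then $q^{-2}\ge\kappa/2$ and $\int_1^\infty q^{-2}<\infty$. Moreover, $q$ increases to infinity, and $q/r$ is nonincreasing and at most $1$. Consequently, $\hat q(r)=\inf_{s>0}q(s)(1+r/s)$ is concave and nondecreasing, with $q\le\hat q\le2q\le 2r$.

Mollify $\min\{r,1+\hat q/4\}$, extended by $r$ for $r\le0$, with an even kernel supported in $[-\frac12,\frac12]$. The result is a smooth concave function $f$ with $f=r$ near $0$ and $0\le f'\le1$. For $r\ge3$ it satisfies $f'\le\frac12$ and $q/4\le f\le(q+3)/2$. The complete metric $dr^2+f^2g_{\mathbb S^2}$ on $\mathbb R^3$ has
\[
S=\frac{2(1-f'^2)}{f^2}-\frac{4f''}f\ge0 ,
\]
and $S\ge\frac32f^{-2}\ge2q^{-2}\ge\kappa$ for large $r$. It is nonparabolic because $\int_1^\infty f^{-2}<\infty$.
\end{proof}

\section{Negative lower bound on the scalar curvature}\label{s4}

We use two known results. The first is the existence and stability of warped $\mu$-bubbles; see \cite{CL} and \cite[Sections 2 and 3]{MW3}. Let $R_1<R_2$ be regular values of $\rho$, and let $\varphi$ be smooth on $M$. Let $h$ be smooth on $\{R_1<\rho<R_2\}$, tending to $+\infty$ at $\rho=R_1$ and to $-\infty$ at $\rho=R_2$. Minimizing $\int_{\partial\Omega}e^\varphi-\int_\Omega he^\varphi$, normalized by a reference region, produces a compact smooth region $\Omega$ with
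\[
\{\rho\le R_1\}\subset\operatorname{int}\Omega,\qquad\Omega\subset\{\rho<R_2\}.
\]
Stability with the test function $e^{-\varphi/2}$ shows that each component $\Sigma$ of $\partial\Omega$, with outer normal $n$, satisfies
\begin{equation}\label{bub}
2\pi\chi(\Sigma)\ge\int_\Sigma\left(\frac S2-\Delta\varphi-\frac14|\nabla\varphi|^2-\frac12h\,\partial_n\varphi+\frac34h^2-|\nabla h|\right).
\end{equation}

The second is the volume estimate of Li and Wang \cite{LW}; see also \cite[Chapter 22]{Li}. If $\lambda_1(M)>0$, there is $c>0$ such that for all large $R$,
\begin{equation}\label{vol}
\mathrm{Vol}(B_p(R))\ge c\,e^{2\sqrt{\lambda_1(M)}\,R}.
\end{equation}

Theorem \ref{D} is an immediate consequence of the following statement. We follow \cite{MW3}, but keep all the boundary components of a filled bubble.

\begin{theorem}
Let $(M,g)$ be a complete noncompact three-manifold with $S\ge-6K$, $K\ge0$. If $\lambda=\lambda_1(M)>K$, then there is $c>0$ such that $N(R)\ge c\,e^{2\sqrt\lambda R}$ for all large $R$.
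\end{theorem}

\begin{proof}
There is a positive solution of $\Delta u=-\lambda u$ on $M$. Its logarithm $f$ satisfies $\Delta f=-\lambda-|\nabla f|^2$. Fix $\gamma$ with $3K/\lambda<\gamma<3$ and take $\varphi=\gamma f$. The integrand in \eqref{bub} is at least
\[
\gamma\lambda-3K+\left(\gamma-\frac{\gamma^2}4\right)|\nabla f|^2-\frac\gamma2|h||\nabla f|+\frac34h^2-|\nabla h| .
\]
The quadratic form in $(|\nabla f|,|h|)$ is positive definite because $0<\gamma<3$. So for some $\varepsilon>0$, independent of $h$, the integrand is at least $\varepsilon(2+|\nabla f|^2+h^2)-|\nabla h|$.

Put $\ell=2\pi/\varepsilon$. For almost every $R>2$ we may take $R_1=R$, $R_2=R+\ell$, and $h=\cot(\varepsilon(\rho-R)/2)$. Then $|\nabla h|\le\varepsilon(1+h^2)$, and \eqref{bub} gives
\[
2\pi\chi(\Sigma)\ge\varepsilon\int_\Sigma(1+|\nabla f|^2)\ge2\varepsilon\int_\Sigma|\nabla f| .
\]
Let $D$ be the component of $\Omega$ containing $B_p(R-1)$, together with the bounded components of its complement. It is a filled domain, and $\partial D$ is a union of components of $\partial\Omega\subset B_p(R+\ell+1)$. Summing over these components, we find
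\[
\lambda\,\mathrm{Vol}(B_p(R-1))\le-\int_D\Delta f\le\int_{\partial D}|\nabla f|\le\frac\pi\varepsilon\,\chi(\partial D)\le\frac{2\pi}\varepsilon\,N(R+\ell+1).
\]
Since $N(R)$ is nondecreasing, the conclusion follows from \eqref{vol}.
\end{proof}

\end{document}
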